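\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Decomposing simple permutations, two pins at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall, Huczynska, and Vatter showed that a long enough simple permutation has two simple subsequences of length at least $k$ with at most two entries in common. We give a short, self-contained proof which uses no Ramsey-type argument and no list of unavoidable substructures. It shows that length $14k^2$ is enough.
\end{abstract}

\section{Statement of theorem}\label{sec-statement}

A nonempty set of entries of a permutation is an {\it interval\/} if it is consecutive both in position and in value. The permutation is {\it simple\/} if its only intervals are the single entries and the whole. These notions depend only on relative order, so they apply to subsequences as well. Our purpose is to give a new proof of the main result of Brignall, Huczynska, and Vatter~\cite{bhv}, in the following explicit form.

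\begin{theorem}\label{main}
For every positive integer $k$, a simple permutation with at least $14k^2$ entries has two simple subsequences of length at least $k$ which have at most two entries in common.
\end{theorem}

An example in~\cite{bhv} shows that two common entries must be allowed. The proof given there first establishes that a long simple permutation contains a long proper pin sequence, parallel alternation, or wedge simple permutation, and then finds the two subsequences within each of these families. It requires a study of pin sequences and their convergence, the Erd\H{o}s--Szekeres Theorem, and a case analysis for wedges. The surveys of Brignall~\cite{brignall} and Vatter~\cite{vatter} take the same route, and we know of no other. In the form recorded in~\cite[Theorem 2.5]{brignall}, it gives $k^{O(k)}$ in place of $14k^2$.

We do not identify the two subsequences, and so do not recover that list of families. Instead we fix the first subsequence and look for a second which almost avoids it. In fact, any small set of entries can be almost avoided:

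\begin{theorem}\label{avoid}
Let $A$ be a set of $m$ entries of a simple permutation of length $n$. Then some simple subsequence of length at least $n/(2m+1)$ includes at most two entries of $A$.
\end{theorem}

Section~\ref{sec-implications} gives an enumerative application and is not needed later. The proofs occupy Sections~\ref{sec-pins} and~\ref{sec-avoid}, and rely on no outside results.

\section{Implications/motivation}\label{sec-implications}

A {\it copy\/} of the permutation $\beta$ is a subsequence in the same relative order as $\beta$, and a {\it permutation class\/} is a set of permutations which includes $\beta$ whenever one of its members has a copy of $\beta$. Albert and Atkinson~\cite{aa} proved that if a class has finitely many simple members, then its generating function is algebraic. The motivation in~\cite{bhv} was to show that this finiteness survives when forbidden patterns are allowed to occur a bounded number of times. Theorem~\ref{avoid} yields this directly, with a linear bound.

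\begin{corollary}\label{copies}
Let $\beta_1,\dots,\beta_t$ be permutations of length at least three, and suppose that every simple permutation with no copy of any of them has length at most $s$. Then a simple permutation with at most $r_i$ copies of $\beta_i$ for each $i$ has length at most $s\left(1+2\sum r_i|\beta_i|\right)$.
\end{corollary}
\begin{proof}
Let $A$ consist of the entries which belong to a copy of some $\beta_i$, so that $|A|\le\sum r_i|\beta_i|$. A simple subsequence with at most two entries of $A$ has no copy of any $\beta_i$, and hence has length at most $s$. Now apply Theorem~\ref{avoid}.
\end{proof}

For the pattern $132$ we may take $s=2$, so a simple permutation with at most $r$ copies of $132$ has length at most $12r+2$. As in~\cite{bhv}, one recovers the theorem of B\'ona~\cite{bona} and of Mansour and Vainshtein~\cite{mv} that the permutations with at most $r$ such copies have an algebraic generating function.

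\section{Pin pairs}\label{sec-pins}

We identify a permutation $\pi$ with the set of points $(i,\pi(i))$, and its subsequences with subsets of these points. All lines will be horizontal or vertical, so there are two lines through each point. A line {\it slices\/} a set if the set has points strictly on both sides of it. Thus a nonempty subset $I$ of $X\subseteq\pi$ is an interval of $X$ precisely when no line through a point of $X\setminus I$ slices $I$.

When $X$ is partitioned into intervals we call them {\it blocks\/}, and a {\it transversal\/} consists of one point from each block. The following facts are immediate on reading $X$ from left to right and from bottom to top, since the intervals are the sets which are consecutive in both readings.
\begin{enumerate}[({I}1)]
\item An interval of an interval of $X$ is an interval of $X$.
\item If $I$ is an interval of $X$ and $Y\subseteq X$, then $I\cap Y$ is empty or an interval of $Y$.
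\item No line slices two disjoint intervals of $X$.
\item If $K$ is an interval of a transversal, then the union of the blocks meeting $K$ is an interval of $X$.
\end{enumerate}

We say that points $a$ and $b$ form a {\it pin pair\/} for the set $J$ if, after applying some symmetry of the square,
\begin{itemize}
\item $b$ lies above and to the left of all of $J$, and
\item $a$ lies to the left of $b$, and the horizontal line through $a$ slices $J$.
\end{itemize}
This line (which may be vertical in the original orientation) is the {\it line of the pair\/}; see Figure~\ref{fig-pair}. The definition is modelled on the separation condition for proper pin sequences in~\cite{bhv}, but we shall never need more than two pins. Our first lemma shows that pin pairs exist.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.45]
\draw (0,0) rectangle (11,11);
\foreach \xa/\ya/\xb/\yb in {2/10/2/10, 3/3/4/4, 5/6/6/7, 7/2/7/2, 8/8/9/9, 10/1/10/1}
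  \filldraw[fill=black!10,draw=black!40] (\xa-0.4,\ya-0.4) rectangle (\xb+0.4,\yb+0.4);
\draw (0,5) -- (11,5) node[right] {$\ell$};
\foreach \x/\y in {1/5, 2/10, 3/3, 5/7, 7/2, 8/8, 10/1}
  \fill (\x,\y) circle (0.18);
\foreach \x/\y in {4/4, 6/6, 9/9}
  \filldraw[fill=white] (\x,\y) circle (0.18);
\node at (1,5.7) {$a$};
\node at (1.1,10) {$b$};
\end{tikzpicture}
\end{center}
\caption{A pin pair for the set $J$ of unlabelled points. The blocks in the proof of Lemma~\ref{split} are shaded and the points of $T\cup\{a\}$ are solid. Here $K$ consists of all the solid points but the last.}\label{fig-pair}
\end{figure}

\begin{lemma}\label{pair}
Let $\pi$ be simple, let $B\subseteq\pi$, and let $J$ be an interval of $B$ with $1<|J|<|B|$. Then $\pi$ contains a pin pair for $J$.
\end{lemma}
\begin{proof}
Let $S$ consist of $J$ together with all points of $\pi$ which lie on a line slicing $J$. Then $S$ has at least two points and is disjoint from the nonempty set $B\setminus J$, so it is not an interval of $\pi$. Hence $S$ is sliced by a line through some $b\in\pi\setminus S$, and by symmetry we may take this line to be vertical.

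Since $b\notin S$, it is not in $J$ and neither line through it slices $J$. After horizontal and vertical reflections we may therefore assume that $b$ lies above and to the left of all of $J$. Choose $a\in S$ to the left of $b$. As $a$ lies to the left of all of $J$, it can belong to $S$ only because the horizontal line through it slices $J$.
\end{proof}

Next we show that if there are no large simple subsets, then the line of a pin pair breaks $J$ into few pieces.

\begin{lemma}\label{split}
Let $a,b$ be a pin pair for $J$ with line $\ell$, and suppose that every simple subset of $J\cup\{a,b\}$ has at most $s$ points. Then $J$ can be partitioned into at most $s$ intervals, none of which is sliced by $\ell$.
\end{lemma}
\begin{proof}
Orient the pair as in the definition. Partition $J\cup\{b\}$ into as few intervals as possible subject to none being sliced by $\ell$ (the partition into singletons qualifies), and let $T$ be a transversal containing $b$. By (I2), it is enough to show that $|T|\le s$. Observe that
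\begin{equation}
\text{$\ell$ slices every interval of $T$ with more than one point,}\tag{$*$}
\end{equation}
for otherwise (I3) would let us merge two or more blocks lying on the same side of $\ell$.

Let $K$ be minimal among the intervals of $T\cup\{a\}$ with more than one point. By (I1), $K$ is simple, so $|K|\le s$. If $a\notin K$, then $K$ is an interval of $T$ not sliced by $\ell$, contrary to $(*)$. So $K$ contains $a$, the left-most point of $T\cup\{a\}$. It therefore also contains the second point from the left, which is $b$, the highest point.

Consequently $K$ consists of the $|K|$ left-most points of $T\cup\{a\}$, and also of the $|K|$ highest. The remaining points, if there are any, thus form an interval of $T$ lying below $a$. By $(*)$ there is at most one of them, and so $|T|\le|K|\le s$.
\end{proof}

\section{Simple subsequences almost avoiding a given set}\label{sec-avoid}

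To prove Theorem~\ref{avoid} we delete $A$, partition what is left into intervals, and break these up one line at a time. The first partition is the familiar substitution decomposition (see Gallai~\cite{gallai} and Albert and Atkinson~\cite{aa}). The process which follows is a form of partition refinement, a standard tool for computing that decomposition; see Habib and Paul~\cite{hp}.

\begin{proof}[Proof of Theorem~\ref{avoid}]
Call the permutation $\pi$, let $B=\pi\setminus A$, and let $s$ be the greatest size of a simple subset of $\pi$ with at most two points in $A$. We must show that $n\le(2m+1)s$. This is clear if $|B|\le1$, so suppose that $|B|\ge2$.

Partition $B$ into as few intervals as possible subject to there being at least two. A transversal is simple, since otherwise (I3) would let us merge some but not all of the blocks. So there are at most $s$ blocks.

Now repeat the following step for as long as some block $J$ has more than one point. By Lemma~\ref{pair}, $\pi$ contains a pin pair $a,b$ for $J$, with line $\ell$ say. The set $J\cup\{a,b\}$ has at most two points in $A$, so by Lemma~\ref{split} we can replace $J$ by at most $s$ blocks, none sliced by $\ell$. By (I1), these are again intervals of $B$.

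In such a step $a\notin J$, and yet a line through $a$ slices $J$. As $J$ is an interval of $B$, this forces $a\in A$, so $\ell$ is one of the $2m$ lines through points of $A$. Moreover, (I3) aside, we have only to note that before the step $\ell$ sliced no block other than $J$, because no line slices two disjoint intervals of $B$. After the step it slices no block at all, and since blocks are only ever subdivided, it is never used again.

The process therefore stops after at most $2m$ steps, each of which raises the number of blocks by at most $s-1$. When it stops every block is a single point, so
$$
n-m=|B|\le s+2m(s-1),
$$
and hence $n\le(2m+1)s$.
\end{proof}

The main theorem follows from two applications of this result. The first provides a simple subsequence of moderate length, and the second provides its companion.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\pi$ be simple of length $n\ge14k^2$, and let $A$ be a smallest simple subset of $\pi$ with at least $k$ points. Suppose that $|A|\ge7k$. Applying Theorem~\ref{avoid} to the simple permutation formed by $A$ and any three of its points, we obtain a simple subset of $A$ which has at least $|A|/7\ge k$ points and omits one of the three. This contradicts the choice of $A$.

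Thus $|A|\le7k-1$. By Theorem~\ref{avoid} again, $\pi$ has a simple subset of size at least $n/(2|A|+1)\ge14k^2/(14k-1)>k$ with at most two points in $A$. This subset and $A$ are the required subsequences.
\end{proof}

The constant can be improved at the cost of a citation. Schmerl and Trotter~\cite{st} proved that a simple permutation of length $n\ge2$ has a simple subsequence of length $n-1$ or $n-2$ (see also Brignall and Vatter~\cite{bv}). It follows that $|A|\le k+1$ above, so $14k^2$ may be replaced by $2k^2+3k$. We do not know whether a bound linear in $k$ suffices.

\section{Other contexts}

The counterpart of an interval in a graph is a {\it module\/}, a set of vertices which all have the same neighbours outside the set, and the counterparts of simple permutations are the {\it prime\/} graphs. The approach through unavoidable substructures has been carried out for prime graphs by Chudnovsky, Kim, Oum, and Seymour~\cite{ckos}; see also Malliaris and Terry~\cite{mt}.

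Our count, by contrast, depends on the fact that a point lies on just two lines, whereas one vertex can split any number of disjoint modules. Indeed, Theorem~\ref{avoid} is false for graphs. Take a set $A$ of $m\ge2$ independent vertices and, for each nonempty subset of $A$, add a vertex with that subset as its neighbourhood. The resulting graph is connected and bipartite, and no two of its vertices have the same neighbourhood, so it is prime. It has $m+2^m-1$ vertices. However, a prime induced subgraph with at most two vertices in $A$ has at most four other vertices, since among any five, two would have the same neighbours in the subgraph.

\noindent{\bf Correction to cross-references.} The two steps which merge blocks, in the proofs of Lemma~\ref{split} and Theorem~\ref{avoid}, use (I4) rather than (I3). Fact (I3) is used once, in the fourth paragraph of the proof of Theorem~\ref{avoid}, where the words ``(I3) aside, we have only to note that'' should read ``by (I3),''.

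\end{document}
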